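\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{Res}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\title{A short proof of the generalized existence of isoperimetric regions in non-compact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\sc abstract}. Nardulli proved that, in a non-compact manifold of smoothly bounded geometry, the isoperimetric problem has a solution once finitely many limit manifolds are added, and that their number is at most linear in the volume. We give a short, self-contained proof. A single penalized minimization confines a minimizing sequence to a bounded number of balls, after which ordinary compactness applies. We also show that one auxiliary strict inequality in the original statement is false as printed, and we prove a corrected form of it.

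\bigskip
\centerline{{\bf AMS subject classification:} 49Q20, 53C20, 49J45.}
\tableofcontents

\section{Introduction}\label{sec:intro}
A minimizing sequence for the isoperimetric problem in a non-compact manifold may break into pieces that drift apart. Nardulli's generalized existence theorem \cite{Nar} says that finitely many pieces account for all the volume, and that each converges to an isoperimetric region in a limit manifold. The proof given here rests on comparing two costs. A piece of small volume $h$ has perimeter at least a fixed multiple of $h^{(n-1)/n}$. The same volume can be added to the rest of the set for a much smaller multiple of $h^{(n-1)/n}$, by letting a ball protrude slightly from it. Small pieces can therefore be discarded in the original manifold, before any limit is taken.

\subsection{The isoperimetric profile and earlier proofs}
Throughout, $(M,g)$ is a smooth, connected, complete, non-compact Riemannian manifold of dimension $n\geq2$, with volume $V$, distance $d$ and open balls $B(x,r)$. (For compact $M$, the direct method gives everything below with $N=1$.) Limit manifolds are complete, but their metrics may be merely continuous.

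\begin{Def}
The \textbf{perimeter} of a set $E$ of finite volume is
\[
P(E):=\inf\Big\{\liminf_{l\to\infty}\int|\nabla u_l|\,dV\ :\ u_l\to\chi_E\text{ in }L^1\Big\},
\]
where the $u_l$ are compactly supported Lipschitz (equivalently, smooth) functions with values in $[0,1]$. The \textbf{isoperimetric profile} is $I_M(v):=\inf\{P(E):V(E)=v\}$. A set attaining this infimum is an \textbf{isoperimetric region}, and $I_M(v)$ is then \textbf{achieved}.
\end{Def}

This is the usual perimeter, that is, the area of the reduced boundary; see \cite{MPPP,Mag}.

Ritor\'e and Rosales \cite{RR} split a minimizing sequence into a convergent part and a divergent part. Nardulli \cite{Nar} analysed the divergent part by iterating the concentration-compactness lemma. Mu\~noz Flores and Nardulli \cite{MN} shortened the argument and weakened the convergence required at infinity to $C^0$. Antonelli, Fogagnolo and Pozzetta \cite{AFP} allowed Gromov--Hausdorff limits, and Antonelli, Nardulli and Pozzetta \cite{ANP} obtained finitely many pieces in the setting of $\mathsf{RCD}$ spaces.

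These proofs first extract a possibly infinite family of pieces and show that no volume is lost. Finiteness requires a further argument in the limit spaces, and the linear bound yet another. For that bound, \cite{Nar} appeals to the theory of pseudo-bubbles, and \cite{ANP} to the second order properties of the profile established in \cite{APPS}. Below, one density estimate in $M$ replaces all of these steps. There is no concentration-compactness, iteration, variation formula or regularity theory.

\subsection{Main results}
\begin{Def}
We write $(M,p_j)\to(M_\infty,p_\infty)$ \textbf{in the $C^{m,\alpha}$ topology} when the following holds. For each $R>0$ there are a domain $\Omega\supseteq B(p_\infty,R)$ of $M_\infty$ and, for large $j$, embeddings $\Phi_j:\Omega\to M$ with $\Phi_j(p_\infty)=p_j$, $B(p_j,R)\subseteq\Phi_j(\Omega)$, and $\Phi_j^*g\to g_\infty$ in $C^{m,\alpha}$. We allow $m=\alpha=0$, which means uniform convergence.
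\end{Def}

\begin{Def}
$M$ has \textbf{bounded geometry} if, for some $k\in\mathbb R$ and $v_0>0$, we have $Ric\geq(n-1)k$ and $V(B(x,1))\geq v_0$ for all $x$. It has \textbf{$C^{m,\alpha}$-bounded geometry} if, in addition, every diverging sequence $(p_j)$ has a subsequence along which $(M,p_j)$ converges in the $C^{m,\alpha}$ topology.
\end{Def}

\begin{Def}[\cite{Pet}]
For $\alpha>0$, we write $M\in\mathcal M^{m,\alpha}(n,Q,r_0)$ if each ball of radius $e^{-Q}r_0/10$ is covered by a chart, defined on a Euclidean ball of radius $r_0$, in which $e^{-2Q}g_{\mathbb R^n}\leq g\leq e^{2Q}g_{\mathbb R^n}$ and $r_0^{|J|+\alpha}\|D^Jg\|_\alpha\leq Q$ for $|J|\leq m$.
\end{Def}

Theorems \ref{thm:short} and \ref{thm:main} correspond to the two main statements of the October 2012 version of \cite{Nar}, whose numbering of items we keep. The hypothesis there is $C^{1,\alpha}$-bounded geometry; here $C^0$ suffices.

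\begin{Res}[Generalized existence]\label{thm:short}
Suppose that $M$ has $C^{m,\alpha}$-bounded geometry for some $m\geq0$ and $\alpha\in[0,1]$, and let $v>0$. Then the disjoint union of $M$ with at most $\theta^{-1}\max\{1,v\}$ of its limit manifolds at infinity contains an isoperimetric region of volume $v$ and perimeter $I_M(v)$. The constant $\theta>0$ depends only on $n,k,v_0$.
\end{Res}

\begin{Res}[Generalized existence, detailed statement]\label{thm:main}
Under the same hypotheses there are an integer $N\geq1$ and, for $1\leq i\leq N$, volumes $v_i>0$, sequences $(p_{ij})_j$ in $M$, each constant or diverging, pointed manifolds $(M_i,p_i)$ and sets $D_i\subseteq M_i$ such that:
\begin{enumerate}[(I):]
\item $d(p_{ij},p_{lj})\to\infty$ for $i\neq l$;
\item $(M,p_{ij})\to(M_i,p_i)$ in the $C^{m,\beta}$ topology for every $\beta\leq\alpha$;
\item $\sum_iv_i=v$;
\item $V(D_i)=v_i$;
\item $P(D_i)=I_{M_i}(v_i)$;
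\item $I_{M_i}(v_i)\geq I_M(v_i)$;
\item with $w_i:=v-\sum_{l\leq i}v_l$, for $1\leq i\leq N-1$ we have
\[
\sum_{l\leq i}I_{M_l}(v_l)+I_{M_{i+1}}(w_i)\geq I_M(v);
\]
\item for $1\leq i\leq N-2$ this inequality is strict, provided that $I_{M_{i+1}}(w_i)$ is achieved;
\item $I_M(v)=\sum_iP(D_i)=\sum_iI_{M_i}(v_i)$;
\item $N\leq\theta^{-1}\max\{1,v\}$ with $\theta=\theta(n,k,v_0)>0$, and $N\leq\max\{1,v/v^*\}$ with $v^*>0$ independent of $v$. If $M\in\mathcal M^{m,\alpha}(n,Q,r_0)$ and $m\geq2$, then $v^*$ depends only on $m,\alpha,n,Q,r_0$.
\end{enumerate}
\end{Res}

\begin{Cor}
If $M$ has Ricci curvature bounded below and positive injectivity radius, then both theorems hold with $m=0$ and any $\alpha<1$.
\end{Cor}

Indeed, unit balls then have volume bounded below \cite{Cro}, and the pointed manifolds $(M,p)$ form a precompact family in the $C^{0,\alpha}$ topology \cite{AC}.

\paragraph{Remark:} In \cite{Nar}, item (VIII) is printed without the proviso. In that form it is false, however the pieces are chosen; the Appendix gives a counterexample. This is the only place where our statement is weaker than the original. Item (X) contains the original bound $N\leq2v/v^*+1$, which is stated there for $m\geq4$ and a constant $v^*$ depending on the same quantities.

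\paragraph{Remark:} The results of \cite{ANP} go beyond the statement of \cite{Nar}: they cover non-smooth spaces, and give $N\leq1+v/v^*$ with $v^*=v^*(n,k,v_0)$. We do not reprove these extensions.

\subsection{Plan of the article}
\begin{enumerate}
\item Section \ref{sec:proof} proves Theorems \ref{thm:short} and \ref{thm:main}.
\item The Appendix, which is not needed for the proof, contains the counterexample.
\end{enumerate}

\subsection{Acknowledgement of earlier ideas}
Confining a minimizing sequence to boundedly many balls is Almgren's strategy for Euclidean clusters; see \cite[Chapter 29]{Mag}. Counting pieces by density estimates is common in Euclidean problems, for example in \cite{KMN,NNS}. Improving a set by a penalized minimization among its subsets is a device from shape optimization \cite{BuM}.

Lemma \ref{lem:average} is a form of the argument of Coulhon and Saloff-Coste \cite{CS}. Lemma \ref{lem:ball} is known: it comes from \cite{GMT} in $\mathbb R^n$, as does the idea of adjusting volume by moving a ball, and from \cite{NO} and \cite[Theorem 1.1]{APP} under Ricci bounds. We include proofs of both lemmas. Cinti and Pratelli \cite{CP} observed that a volume adjustment costing a small multiple of $h^{(n-1)/n}$ suffices to make isoperimetric sets bounded. The last step of our proof follows the localization idea of B\'erard and Meyer \cite{BM}.

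What appears to be new is Lemma \ref{lem:restore}, together with its use before passing to the limit. It sharpens the H\"older estimate of \cite{MNH} by making the constant small, and it does so uniformly, for sets with no minimizing property.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
In this section $M$ has bounded geometry and $\gamma:=(n-1)/n$. The existence of limit manifolds is not used until Section \ref{sec:limit}.

\subsection{Preliminary results}
We use three basic facts about perimeter, all valid for continuous metrics; see \cite{Mag,MPPP}.
\begin{enumerate}[(P1)]
\item $P$ is lower semicontinuous under $L^1$ convergence. A sequence of sets of bounded perimeter, contained in a fixed set of finite volume, subconverges in $L^1$.
\item $P$ is additive on sets at positive distance from each other, and $P(E\setminus F)\leq P(E)+P(F)$. An embedding of an open set $\Omega$ that distorts lengths by a factor at most $\lambda$ distorts the volume and perimeter of any $E\Subset\Omega$ by factors at most $\lambda^n$ and $\lambda^{n-1}$.
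\item If $\mu(t):=V(E\cap B(x,t))$, then for almost every $t>0$,
\[
P(E\cap B(x,t))+P(E\setminus B(x,t))\leq P(E)+2\mu'(t).
\]
\end{enumerate}

The volume, Jacobian and Laplacian comparison theorems \cite{Pet,SY} give a constant $C=C(n,k,v_0)\geq1$, fixed from now on, such that for all $x\in M$ and $0<r\leq1$,
\begin{gather}
r^n/C\leq V(B(x,r))\leq Cr^n,\label{eq:vol}\\
\int_{B(x,r)}f\,dV\leq C\int_0^r\!\!\int_{S_xM}f(\exp_xt\xi)\,t^{n-1}\,d\xi\,dt,\label{eq:jac}\\
-\int\rho\,\langle\nabla\rho,\nabla\varphi\rangle\,dV\leq C\int\varphi\,dV.\label{eq:lap}
\end{gather}
Here $f\geq0$, $d\xi$ is the uniform probability measure on the unit sphere $S_xM$, $\rho=d(x,\cdot)$, and $\varphi\geq0$ is Lipschitz and vanishes outside $B(x,1)$. Inequality \eqref{eq:lap} is the weak form of $\Delta(\rho^2/2)\leq C$, which holds across the cut locus. We set
\[
a:=\tfrac14\,C^{-1}(2C)^{-1-1/n}.
\]

\begin{Lemma}[Averaging]\label{lem:average}
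If $E\subseteq M$ has finite volume and $0<r\leq1$, then
\begin{equation}\label{eq:average}
\int_EV(B(x,r)\setminus E)\,dV(x)\leq Cr^{n+1}P(E).
\end{equation}
Consequently,
\begin{equation}\label{eq:iso}
P(E)\geq4a\,V(E)^\gamma\qquad\text{whenever }V(E)\leq1/(2C).
\end{equation}
\end{Lemma}
\begin{proof}
The geodesic flow preserves the measure $d\xi\,dV$. Hence, for smooth compactly supported $u$,
\[
\int_M\int_{S_xM}|u(\exp_xt\xi)-u(x)|\,d\xi\,dV(x)\leq t\int|\nabla u|\,dV.
\]
By the same invariance, the left side is continuous in $u\in L^1$. So for $u=\chi_E$ it is at most $tP(E)$. Apply \eqref{eq:jac} to $f=|\chi_E-\chi_E(x)|$ and integrate over $x\in E$ to get \eqref{eq:average}.

For \eqref{eq:iso}, take $r=(2CV(E))^{1/n}$. By \eqref{eq:vol}, the integrand in \eqref{eq:average} is at least $V(E)$. Thus $V(E)^2\leq C(2CV(E))^{1+1/n}P(E)$.
\end{proof}

\begin{Lemma}[Adding a ball]\label{lem:ball}
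If $E\subseteq M$ has finite volume and $B=B(x,r)$ with $r\leq1$, then
\[
P(E\cup B)\leq P(E)+\frac Cr\,V(B\setminus E).
\]
\end{Lemma}
\begin{proof}
Let $u$ be Lipschitz and compactly supported, with $0\leq u\leq1$. For $0<\delta<r$ put $\eta=\min\{1,(r-\rho)^+/\delta\}$ and $\varphi=(1-u)\eta$. The gradient $\nabla\eta=-|\nabla\eta|\nabla\rho$ is supported in $\{r-\delta\leq\rho\leq r\}$, so almost everywhere
\begin{align*}
-\rho\,\langle\nabla\rho,\nabla\varphi\rangle&\geq(r-\delta)(1-u)|\nabla\eta|-r\eta|\nabla u|,\\
|\nabla(u+\varphi)|&\leq(1-u)|\nabla\eta|+(1-\eta)|\nabla u|.
\end{align*}
Combining these with \eqref{eq:lap} gives
\[
(r-\delta)\int|\nabla(u+\varphi)|\,dV\leq r\int|\nabla u|\,dV+C\int_B(1-u)\,dV.
\]
Let $\delta\to0$, and let $u\to\chi_E$ with $\int|\nabla u|\,dV\to P(E)$. Then $u+\varphi\to\chi_{E\cup B}$ in $L^1$, and the claim follows.
\end{proof}

\subsection{Confining a minimizing sequence}
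To a volume $v>0$ we associate the length
\[
s:=\min\{1,v^{1/n}\}.
\]
Take $\lceil Cv\rceil$ points far from each other, and about each a ball of volume $v/\lceil Cv\rceil$. This volume lies between $s^n/(2C)$ and $1/C$, so by \eqref{eq:vol} the radii lie between $s/(2C)$ and $1$. Lemma \ref{lem:ball} with $E=\emptyset$ bounds the perimeter of each ball, and summing gives the following.

\begin{Lemma}\label{lem:upper}
For every $v>0$ we have $I_M(v)\leq2C^2v/s$.
\end{Lemma}

Put $L:=C/a$, and fix $\theta=\theta(n,k,v_0)>0$ so small that
\begin{equation}\label{eq:theta}
4C^3L^{n+1}(2\theta)^{1/n}\leq1,\qquad\theta\leq1/(4C),\qquad\theta\leq(a/n)^n.
\end{equation}
The point of the next lemma is that its constant $a$ is smaller than the constant $4a$ in \eqref{eq:iso}.

\begin{Lemma}[Restoring volume]\label{lem:restore}
Let $v>0$ and $0\leq h\leq2\theta s^n$. Every $E\subseteq M$ of volume $v-h$ satisfies
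\[
I_M(v)\leq P(E)+ah^\gamma.
\]
\end{Lemma}
\begin{proof}
We may assume $h>0$ and $P(E)\leq I_M(v)$. Since $V(E)\geq v/2$, Lemma \ref{lem:upper} gives $P(E)/V(E)\leq4C^2/s$. Let $r=Lh^{1/n}$. By \eqref{eq:theta}, $r\leq s/(4C^3L^n)\leq1$.

The function $f(x)=V(B(x,r)\setminus E)$ is continuous, because spheres have zero volume. By \eqref{eq:average}, its mean value over $E$ is at most
\[
Cr^{n+1}\cdot\frac{4C^2}{s}=\frac{4C^3L^nr}{s}\,h\leq h.
\]
On the other hand, $E$ has finite volume, so
\[
\liminf_{x\to\infty}f(x)\geq r^n/C=L^nh/C>h.
\]
As $M$ is connected, $f(x)=h$ for some $x$. The set $E\cup B(x,r)$ has volume $v$, and by Lemma \ref{lem:ball} its perimeter is at most $P(E)+Ch/r=P(E)+ah^\gamma$.
\end{proof}

\begin{Lemma}[Confinement]\label{lem:confine}
Let $V(E_j)=v$ and $P(E_j)\to I_M(v)$. There are sets $F_j\subseteq E_j$ with $P(F_j)\leq P(E_j)$ and $V(F_j)\to v$ such that, for large $j$,
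\begin{equation}\label{eq:density}
V(F_j\cap B(x,s))\geq\theta s^n\qquad\text{for all }x\in F_j.
\end{equation}
In particular, $F_j$ is covered by the balls of radius $2s$ about the points of a set $X_j\subseteq F_j$ with at most $\theta^{-1}\max\{1,v\}$ elements.
\end{Lemma}
\begin{proof}
By (P1) there is a set $F_j$ that minimizes
\[
P(F)+2a\,V(E_j\setminus F)^\gamma
\]
among all $F\subseteq E_j$ with $V(E_j\setminus F)\leq2\theta s^n$. After discarding a null set, every ball centred in $F_j$ meets $F_j$ in positive volume. Put $h_j=V(E_j\setminus F_j)$. Lemma \ref{lem:restore} and comparison with $F=E_j$ give
\begin{equation}\label{eq:compare}
I_M(v)+ah_j^\gamma\leq P(F_j)+2ah_j^\gamma\leq P(E_j).
\end{equation}
Hence $P(F_j)\leq P(E_j)$ and $h_j\to0$.

Fix $j$ with $h_j\leq\theta s^n$, and let $x\in F_j$. Write $B_t=B(x,t)$ and $\mu(t)=V(F_j\cap B_t)>0$, and suppose that $\mu(s)<\theta s^n$. For $t<s$ the set $F_j\setminus B_t$ is a competitor. Since $h\mapsto h^\gamma$ is subadditive, we get $P(F_j)\leq P(F_j\setminus B_t)+2a\mu(t)^\gamma$. By \eqref{eq:iso} and (P3), for almost every $t<s$,
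\[
4a\mu^\gamma\leq P(F_j\cap B_t)\leq P(F_j)-P(F_j\setminus B_t)+2\mu'\leq2a\mu^\gamma+2\mu'.
\]
Thus the nondecreasing function $\mu^{1/n}$ has derivative at least $a/n$ almost everywhere on $(0,s)$. This gives $\mu(s)\geq(as/n)^n\geq\theta s^n$, a contradiction, and \eqref{eq:density} follows.

Finally, let $X_j$ be a maximal subset of $F_j$ with mutual distances at least $2s$. The balls of radius $2s$ about its points cover $F_j$. Those of radius $s$ are disjoint, so by \eqref{eq:density} there are at most $v/(\theta s^n)=\theta^{-1}\max\{1,v\}$ of them.
\end{proof}

\paragraph{Remark:} If every $E_j$ is the same isoperimetric region, then \eqref{eq:compare} forces $h_j=0$. So isoperimetric regions are bounded up to a null set, which is Theorem 3 of \cite{Nar}.

\subsection{Passing to the limit}\label{sec:limit}
As in \cite{Nar}, we first check that adding limit manifolds does not lower the profile.

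\begin{Lemma}\label{lem:transplant}
Let $M_1,\dots,M_N$ be limits of $M$ along sequences satisfying (I) and (II). Then every set $G\subseteq\bigsqcup_iM_i$ of volume $w\in(0,\infty)$ satisfies $P(G)\geq I_M(w)$.
\end{Lemma}
\begin{proof}
Let $0<\varepsilon<\theta\min\{1,w\}$. In each $M_i$, intersect $G$ with a large ball. The function $\mu'$ in (P3) is integrable, so the radius can be chosen to make both the loss of volume and the gain of perimeter as small as we like. Then remove a tiny coordinate ball that meets the remaining set in positive volume. We obtain a relatively compact set $G'$ with
\[
w-\varepsilon<V(G')<w,\qquad P(G')\leq P(G)+\varepsilon.
\]
Carry the pieces of $G'$ into $M$ by the embeddings given by (II). By (I), their images are far apart for large $j$. By (P2), the union $G_j$ of the images satisfies $V(G_j)\to V(G')$ and $P(G_j)\to P(G')$. Lemma \ref{lem:restore}, applied to $G_j$ and the volume $w$, gives $I_M(w)\leq P(G)+\varepsilon+a\varepsilon^\gamma$. Let $\varepsilon\to0$.
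\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:short} and \ref{thm:main}]
\textbf{Step 1: the pieces.} Apply Lemma \ref{lem:confine} to any minimizing sequence of volume $v$, and fix $o\in M$. After passing to a subsequence, $X_j=\{x_{1j},\dots,x_{Kj}\}$ with $K$ independent of $j$, and each of the distances between $o,x_{1j},\dots,x_{Kj}$ either stays bounded or tends to infinity.

Call two of the sequences $(x_{lj})_j$ equivalent if they stay at bounded distance, and let $N\leq K\leq\theta^{-1}\max\{1,v\}$ be the number of classes. Choose a sequence $(p_{ij})_j$ in each class, and replace it by the constant $o$ if it is bounded. Then (I) holds. Along a further subsequence (II) holds too, with $M_i=M$ for a constant sequence.

There is an $R$, independent of $j$, such that $F_j$ is the union of the sets $F_{ij}:=F_j\cap B(p_{ij},R)$. For large $j$ these sets are far apart, and by \eqref{eq:density} each has volume at least $\theta s^n$. Pull $F_{ij}$ back to $M_i$ by the embedding associated with the radius $3R$. The distortion of lengths tends to $1$, so the preimage lies in $B(p_i,2R)$ for large $j$. By (P1) and (P2), the preimages subconverge in $L^1$ to sets $D_i$, of volumes $v_i\geq\theta s^n$, such that $\sum_iv_i=v$ and
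\begin{equation}\label{eq:upper}
\sum_iP(D_i)\leq I_M(v).
\end{equation}

\textbf{Step 2: minimality.} Consider any family satisfying (I)--(IV) and \eqref{eq:upper}, with each sequence constant or diverging. If no sequence is constant, adjoin the constant sequence $o$, with limit $M$. Lemma \ref{lem:transplant} shows that $\bigsqcup_iD_i$ is an isoperimetric region of perimeter $I_M(v)$ in the resulting disjoint union. This proves Theorem \ref{thm:short}.

In particular, no $D_i$ can be replaced by a subset of $M_i$ of the same volume and smaller perimeter, so (V) and (IX) hold. Item (VI) is Lemma \ref{lem:transplant} for a single manifold. Item (VII) is that lemma applied to the union of $D_1,\dots,D_i$ with an arbitrary subset of $M_{i+1}$ of volume $w_i$.

Now choose such a family with $N$ as small as possible. Suppose that equality holds in (VII) for some $i\leq N-2$, and that a set $D'$ achieves $I_{M_{i+1}}(w_i)$. Then $D_1,\dots,D_i,D'$ is a family with fewer members, which is impossible. This proves (VIII).

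\textbf{Step 3: small volumes.} Only the second bound in (X) remains, and it suffices to prove it for the family of Step 1. We show that $N=1$ when $v\leq\bar v$, for some $\bar v\in(0,1]$. The first bound then gives the second with $v^*=\theta\bar v$.

Fix $\lambda>1$ such that $\Lambda:=\lambda^{2(n-1)}$ satisfies $\Lambda^2<(1-\theta)^{-1/n}$. There is a $\sigma>0$ such that every ball $B(x,\sigma)$ carries coordinates with $\lambda^{-2}g_{\mathbb R^n}\leq g\leq\lambda^2g_{\mathbb R^n}$. Otherwise this would fail for some balls $B(x_j,1/j)$. Along a subsequence, either $x_j$ converges in $M$ or $(M,x_j)$ converges to a limit manifold. In both cases, a chart in which the metric is Euclidean at the limit point provides the required coordinates for large $j$.

If $M\in\mathcal M^{m,\alpha}(n,Q,r_0)$ with $m\geq2$, the given charts control the curvature, the volume of unit balls and, after a linear change of coordinates, $\sigma$. So in that case $k,v_0,\theta$ and $\sigma$ can be taken to depend only on $m,\alpha,n,Q,r_0$.

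Let $c_n$ be the Euclidean isoperimetric constant. Choose $\bar v\leq1$, depending only on $n,\theta,\sigma$, so that $6\bar v^{1/n}/\theta<\sigma$ and a coordinate ball of volume $\bar v$ about $x$ is relatively compact in $B(x,\sigma)$. Let $v\leq\bar v$. Using a coordinate ball as a competitor gives $I_M(v)\leq\Lambda c_nv^\gamma$.

Since $X_j$ has at most $1/\theta$ points, each component $U$ of $\bigcup_{x\in X_j}B(x,3s)$ has diameter at most $6s/\theta$, and so lies in one of our charts. The sets $F_j\cap U\Subset U$ are at positive distance from each other, and each has volume at least $\theta v$. If $N\geq2$, there are at least two of them for large $j$, so each has volume at most $(1-\theta)v$. The Euclidean isoperimetric inequality and (P2) then give
\[
P(F_j)\geq\Lambda^{-1}c_n\sum_UV(F_j\cap U)^\gamma\geq\Lambda^{-1}c_n\big((1-\theta)v\big)^{-1/n}V(F_j).
\]
Letting $j\to\infty$, we obtain $\Lambda^2\geq(1-\theta)^{-1/n}$, contrary to the choice of $\lambda$. Hence $N=1$.
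\end{proof}

\section{Appendix: Item (VIII) fails without the proviso}
We construct a surface whose limit manifolds all have the same profile, and in which the volume $3$ requires three pieces.

Let $\phi,\psi:\mathbb R\to[0,1/3]$ be smooth, with periods $10$ and $10\sqrt2$, and with zero sets $\{0,1\}+10\mathbb Z$ and $\{0,1\}+10\sqrt2\,\mathbb Z$ respectively. Fix $0<\varepsilon<1/10$ so small that $\phi\leq5\varepsilon$ only within distance $1/10$ of the zeros of $\phi$. For $b,c\in\mathbb R$, let $M_{b,c}$ be the cylinder $\mathbb R\times(\mathbb R/\mathbb Z)$ with the metric
\[
f^{-2}dt^2+f^2dy^2,\qquad f(t)=\varepsilon+\phi(t+b)+\psi(t+c)\in[\varepsilon,1].
\]
Its area element is $dt\,dy$. Put $M=M_{0,0}$.

The pair $(b,c)$ ranges over a compact torus. Hence these surfaces have $C^{m,\alpha}$-bounded geometry for all $m$ and $\alpha$, and every pointed limit of $M$ is isometric to one of them. By Kronecker's theorem, each is a limit at infinity of each of the others and of itself. Lemma \ref{lem:transplant} therefore shows that they all have the same profile $I$.

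The band $[0,1]\times(\mathbb R/\mathbb Z)$ in $M$ has area $1$ and perimeter $2\varepsilon$. Since $M$ is its own limit along three mutually diverging sequences, Lemma \ref{lem:transplant} also gives $I(3)\leq6\varepsilon$.

\begin{Lemma}
A disjoint union of two surfaces $M_{b,c}$ contains no set $D$ with $V(D)=3$ and $P(D)\leq6\varepsilon$.
\end{Lemma}
\begin{proof}
Suppose $D$ is such a set. Let $\ell(t)\in[0,1]$ be the $dy$-measure of its slice at $t$, where $t$ ranges over two copies of $\mathbb R$. From $|\nabla u|\geq|\partial_yu|$ and $|\nabla u|\geq f|\partial_tu|$ we get
\[
P(D)\geq2\,\big|\{0<\ell<1\}\big|,\qquad P(D)\geq\int f\,|D\ell|.
\]
Since $\int\ell\,dt=3$, the first inequality shows that every set $\{\ell>\tau\}$ with $0<\tau<1$ has length within $3\varepsilon$ of $3$. By the second inequality and the coarea formula, one such set is, up to a null set, a finite union of disjoint compact intervals for which the values of $f$ at the endpoints sum to at most $6\varepsilon$.

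There are thus at most three intervals, and $\phi(t+b)\leq5\varepsilon$ at each endpoint. So each interval has length at most $1.2$ or at least $8.8$. The total length lies between $2.7$ and $3.3$, so there are exactly three intervals, and $f=\varepsilon$ at all six endpoints.

However, two points of one line at which $f=\varepsilon$ differ by an integer that lies in $\{0,\pm1\}+10\sqrt2\,\mathbb Z$, hence by $0$ or $\pm1$. Each line therefore contains at most two such points, and two lines cannot contain six.
\end{proof}

Now take any family satisfying (I)--(V) and (IX) for this $M$ and $v=3$. By the lemma, $N\geq3$. Applying Lemma \ref{lem:transplant} to $D_2,\dots,D_N$, we find
\[
I_{M_1}(v_1)+I_{M_2}(3-v_1)=P(D_1)+I(3-v_1)\leq\sum_{i=1}^NP(D_i)=I_M(3).
\]
So the inequality in (VII) is not strict for $i=1\leq N-2$.

\end{document}
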